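\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propone}{Proposition 1}
\newtheorem*{proptwo}{Proposition 2}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}

\title{A Parity Obstruction to Anosov Flows on Cusped 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of Schmalian's theorem that some cusped hyperbolic 3-manifolds neither have a veering triangulation nor arise by deleting the singular orbits of a pseudo-Anosov flow. If the Borromean rings complement arose in this way, then, because $\pi_1(\SO(3))=\Z/2$, Fried surgery would produce a pseudo-Anosov flow on the 3-torus.
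\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed orientable 3-manifold. Margulis and Plante--Thurston \cite{PT72} showed that if $N$ carries an Anosov flow, then $\pi_1(N)$ grows exponentially, and Paternain \cite{Pat93} extended this to pseudo-Anosov flows. In this note we apply this classical obstruction to cusped manifolds, by finding a Dehn filling to which every flow must extend.

Deleting the singular orbits of a pseudo-Anosov flow leaves a cusped manifold $M$, the \emph{non-singular part} of the flow. The singular stable leaves mark each boundary torus of $M$ with a family of parallel \emph{degeneracy curves}. By Fried surgery \cite{Fri83}, the flow extends to any Dehn filling whose slopes each meet these curves at least twice. The degeneracy curves depend on the flow, but some slopes are good for every flow:

\begin{proposition}\label{parity}
Let $M$ be the non-singular part of a pseudo-Anosov flow. A slope on $\partial M$ which vanishes in $H_1(M;\Z/4)$ meets the degeneracy curves at least twice.
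\end{proposition}

Agol's veering triangulations \cite{Ago11} give rise to pseudo-Anosov flows, by work of Schleimer--Segerman and Agol--Tsang \cite{AT24}. So one test obstructs both structures:

\begin{proposition}\label{growth}
Suppose that the cusped manifold $M$ has a veering triangulation, or is the non-singular part of a pseudo-Anosov flow. Let $s_1,\ldots,s_k$ be slopes, one on each boundary torus, each vanishing in $H_1(M;\Z/4)$. Then $\pi_1(M(s_1,\ldots,s_k))$ has exponential growth.
\end{proposition}

Zero surgery on the Borromean rings is the 3-torus. We therefore recover the main theorem of Schmalian \cite[Theorem 3]{Sch24}, whose first assertion was conjectured by Schleimer:

\begin{theorem}\label{main}
Some cusped hyperbolic 3-manifolds have no veering triangulation and, moreover, are not the non-singular part of any pseudo-Anosov flow. The complements of the Borromean rings and of the Whitehead link are examples.
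\end{theorem}

Schmalian's proof builds taut foliations on fillings of a double cover, identifies all double covers with SnapPy, and rules out the foliations using Dunfield's Heegaard Floer data \cite{Dun20}. Two other proofs of the assertion about veering triangulations have since appeared. Schleimer and Segerman count veering triangulations using circular orders on cusps, and find manifolds where the count is zero \cite[Proposition 9.7]{SS26}. Hall \cite{Hal26} constructs medians and cusp orders in loom spaces, and deduces that every essential triangulation of a veering manifold is branchable. This gives many census examples and the first infinite family.

The proof below needs no taut foliations on fillings, Floer homology, orders, or analysis of particular triangulations, and it allows flows with perfect fits. It shares with \cite{Sch24} the passage from triangulations to flows. The rest is Fried surgery, the growth theorem, and a computation in a group of order four. We do not attempt to reproduce the census tables of \cite{Sch24,Hal26}.

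\section{Acknowledgements}

The plan of obstructing a flow on a cusped manifold through its closed fillings comes from \cite{Sch24}, where the Whitehead link example also first appears. Proposition \ref{parity} is a relative form of the classical fact that an oriented plane field on a closed orientable 3-manifold has even Euler class. Its prototype is the Euler--Poincar\'e formula: a pseudo-Anosov map of a once-punctured surface of genus $g$, with no interior singularities, has $4g-2$ prongs at the puncture.

\section{Definitions}

All 3-manifolds are connected and orientable. We identify a cusped manifold with its compact core, whose boundary consists of tori. A \emph{slope} is an isotopy class of essential simple closed curves on one of these tori.

We use the usual smooth definition of a \emph{pseudo-Anosov flow} on a closed manifold $N$; see \cite[Section 5]{AT24}. Away from finitely many closed \emph{singular orbits}, the flow is generated by a nowhere zero vector field $X$. It preserves a continuous splitting $TN=E^s\oplus E^u\oplus\R X$ into lines, exponentially contracting $E^s$ and expanding $E^u$. We write $\xi=E^s\oplus\R X$ for the weak stable plane field.

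Near a singular orbit the model is as follows. Glue $p\geq3$ half-planes $\{(x,y):y\geq0\}$ in a cycle, attaching the positive $x$-axis of each to the negative $x$-axis of the next by $(x,y)\mapsto(-x,-y)$. Let $\phi$ be the map $(x,y)\mapsto(x/a,ay)$, for some $a>1$, followed by a possibly trivial rotation of the cycle. Form the mapping torus by identifying $(z,t+1)$ with $(\phi(z),t)$. A neighbourhood of the singular orbit is identified with a neighbourhood of the orbit of the origin, smoothly off that orbit, so that $X$ is a positive multiple of $\partial_t$ and $\xi=\ker dy$.

The function $\rho=a^{-2t}x^2+a^{2t}y^2$ is well defined on the mapping torus. Removing a small solid torus $\{\rho<\varepsilon\}$ about each singular orbit leaves the \emph{non-singular part} $M$. On a boundary torus $T=\{\rho=\varepsilon\}$, the \emph{degeneracy curves} are $d=T\cap\{y=0\}$. They form a non-empty family of parallel essential curves. For a slope $s$ on $T$, let $\Delta(s,d)$ be its geometric intersection number with the whole family. We need two features of the model:
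\begin{itemize}
\item[(a)] The plane field $\xi$ is non-orientable along any loop in $T$ that crosses $d$ exactly once. Indeed, the direction of increasing $y$ coorients $\xi$ over $T-d$, and this coorientation reverses across $d$.
\item[(b)] Along $d$, the field $X$ points transversely out of $M$, since $\partial_t\rho<0$ there. Hence $X$ and the tangent to $d$ span $\xi$.
\end{itemize}

A \emph{veering triangulation} is an ideal triangulation with cooriented faces and with edges coloured red or blue, as follows. Each tetrahedron is flattened onto a square, with two lower and two upper faces, all cooriented upwards. Its dihedral angles are $\pi$ at the diagonals and $0$ at the sides, and the angles around each edge sum to $2\pi$. Seen from above with the upper diagonal horizontal, the sides of positive slope are red and those of negative slope are blue. These triangulations enter only through Theorem \ref{veering} below.

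\section{Proof of Theorem}

We quote three standard results on flows. Topological pseudo-Anosov flows, that is, expansive flows without fixed points, appear only as the output of the first and the input of the second.

\begin{theorem}[Fried surgery \cite{Fri83}]\label{fried}
Let $M$ be the non-singular part of a pseudo-Anosov flow, with degeneracy curves $d_1,\ldots,d_k$ on its $k$ boundary tori. If $\Delta(s_i,d_i)\geq2$ for every $i$, then $M(s_1,\ldots,s_k)$ carries a topological pseudo-Anosov flow.
\end{theorem}

For surgery on singular orbits see \cite[Section 2]{Tsa24}, and see \cite[Theorem 1.1]{Iak24} for a proof that does not assume transitivity.

\begin{theorem}[Paternain \cite{Pat93}]\label{paternain}
If a closed 3-manifold carries a topological pseudo-Anosov flow, then its fundamental group has exponential growth.
\end{theorem}

\begin{theorem}[{Schleimer--Segerman; Agol--Tsang \cite[Theorem 5.1 and Section 5.5]{AT24}}]\label{veering}
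If $M$ has a veering triangulation, then some Dehn filling of $M$ carries a pseudo-Anosov flow whose non-singular part is $M$.
\end{theorem}

We now prove the statements from the introduction.

\begin{propone}
Let $M$ be the non-singular part of a pseudo-Anosov flow. A slope on $\partial M$ which vanishes in $H_1(M;\Z/4)$ meets the degeneracy curves at least twice.
\end{propone}

\begin{proof}
Let $s$ be the slope, lying on the torus $T$ with degeneracy curves $d$. Fill $T$ along $s$, and fill the other boundary tori arbitrarily. The resulting closed orientable 3-manifold $Y$ is parallelisable. Fix a trivialisation of $TY$, and use it to view tangent vectors as vectors in $\R^3$.

Identify $\SO(3)$ with the space of orthonormal pairs $(u,v)$ in $\R^3$, and put
\[
Q=\SO(3)\,/\,(u,v)\sim(u,-v).
\]
Since $\SO(3)\to Q$ is a double cover, $\pi_1(Q)$ has order four, and so is abelian. Define $g\colon M\to Q$ by $g=(X/|X|,\pm v)$, where $\pm v$ are the unit vectors in $\xi$ orthogonal to $X$. The homomorphism $g_*\colon\pi_1(M)\to\pi_1(Q)$ factors through $H_1(M;\Z/4)$, where $s$ vanishes. Therefore
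\begin{equation}\tag{$*$}
\text{the lifts of $g|_s$ to $\SO(3)$ are closed, null-homotopic loops.}
\end{equation}

Suppose that $\Delta(s,d)=1$. By (a), the vector $v$ returns as $-v$ after one trip around $s$. So the lifts of $g|_s$ are not closed, contradicting $(*)$.

Suppose that $\Delta(s,d)=0$. We may then take $s$ to be a component of $d$; let $\tau$ be its tangent field. By (b), applying Gram--Schmidt to the pair $(X,\tau)$ gives a lift of $g|_s$. The curve $s$ bounds a meridian disc $D$ of the filling solid torus, meeting $T$ transversely. Let $\nu$ be the inward normal to $s$ in $D$. Both $X$ and $\nu$ point transversely out of $M$, while $\tau$ is tangent to $T$. So linear interpolation deforms $(X,\tau)$ to $(\nu,\tau)$ through linearly independent pairs. As $D$ is contractible, our trivialisation of $TY|_D$ is homotopic to one given by coordinates in which $D$ is the unit disc in $\R^2\times\{0\}\subset\R^3$. In these coordinates $(\nu,\tau)$ makes one full turn about the vertical axis. This is the non-trivial element of $\pi_1(\SO(3))$, again contradicting $(*)$.
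\end{proof}

\begin{proptwo}
Suppose that the cusped manifold $M$ has a veering triangulation, or is the non-singular part of a pseudo-Anosov flow. Let $s_1,\ldots,s_k$ be slopes, one on each boundary torus, each vanishing in $H_1(M;\Z/4)$. Then $\pi_1(M(s_1,\ldots,s_k))$ has exponential growth.
\end{proptwo}

\begin{proof}
By Theorem \ref{veering}, in either case $M$ is the non-singular part of a pseudo-Anosov flow. Proposition \ref{parity} gives $\Delta(s_i,d_i)\geq2$ for every $i$. Now apply Theorems \ref{fried} and \ref{paternain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Borromean rings and the Whitehead link are hyperbolic \cite[Chapter 3]{Thu80}. Their linking numbers are all zero, so each longitude is null-homologous in the link complement. Filling along the longitudes of the Borromean rings gives the 3-torus. Its fundamental group $\Z^3$ has polynomial growth, so Proposition \ref{growth} excludes both structures.

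More generally, $(0,0,n)$-surgery on the Borromean rings is the circle bundle over the torus with Euler number $n$ \cite[Section 6.1]{GS99}. The Whitehead link is obtained by $\pm1$-surgery on one of the rings. Hence filling along its longitudes gives the bundle with Euler number $\pm1$. The fundamental group is nilpotent, so has polynomial growth, and Proposition \ref{growth} applies again.
\end{proof}

\section{More Examples}

Proposition \ref{growth} also gives infinitely many once-cusped examples for Theorem \ref{main}. Myers proved that every knot in a closed orientable 3-manifold is homotopic to one with hyperbolic complement \cite{Mye93}. For each odd $w\geq1$, let $M_w$ be the complement of a hyperbolic knot of winding number $w$ in $Y=S^2\times S^1$. The homology sequence of the pair $(Y,M_w)$ reads
\[
H_2(Y)=\Z\xrightarrow{\ w\ }H_2(Y,M_w)=\Z\longrightarrow H_1(M_w)\longrightarrow H_1(Y)=\Z\longrightarrow0.
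\]
So $H_1(M_w)\cong\Z\oplus\Z/w$, with the meridian generating the torsion. In particular the $M_w$ are pairwise non-homeomorphic. The meridian has odd order, so it vanishes in $H_1(M_w;\Z/4)$, and filling along it gives fundamental group $\Z$. By Proposition \ref{growth}, no $M_w$ has a veering triangulation or is the non-singular part of a pseudo-Anosov flow.

\end{document}
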